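\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\dex}{\partial^{\mathrm{ex}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\bx}{Box}

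\title{The low-temperature phase diagram of the Heilmann--Lieb monomer-tetramer model and of larger plates with side-to-side attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Model~III of Heilmann--Lieb consists of hard $2\times2\times1$ plates on the cubic lattice at chemical potential $\mu$, with an attraction $a>0$ between plates that share a side.
Q.~He recently proved that, for fixed $\mu>-2a$ and large $\beta$, it has exactly twelve periodic phases, all columnar.
We determine the periodic phases for \emph{every} $\mu$, assuming only that $\beta a$ exceeds an absolute constant.
There is a first-order transition at $\mu_c=-2a+(11+o(1))\beta^{-1}e^{-2\beta a}$, with one isotropic phase below it, twelve columnar phases above it, and thirteen phases at $\mu_c$.
Correlations decay at rate at least $c\beta a$ in all directions, whereas the previous bound on the in-plane correlation length was exponentially large in $\beta$.
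We also find the asymptotic density of defects in the columns.
The proof does not use reflection positivity, and it covers plates of every side length $k\ge2$ in every dimension $d\ge3$.
\end{abstract}

\section{Introduction}

Disk-shaped molecules can condense into a \emph{columnar} liquid crystal, in which they pile up along parallel axes and the axes form a lattice~\cite{CSS}.
Once a microscopic model is known to have such a phase, three questions arise.
Where in the phase diagram does the order begin?
Is it reached directly from the isotropic fluid, or through partially ordered phases?
On what length scale do its fluctuations decorrelate?
These questions are delicate when the columns are held together by entropy alone, since the force that aligns neighboring layers is then far weaker than the other forces in the system.
We address them here for lattice plates with a side-to-side attraction.

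\subsection{Mathematical background}

Heilmann--Lieb~\cite{HL} introduced five lattice models of liquid crystals in 1979 and proved orientational order in them by reflection positivity.
The extent of positional order was understood much later.
For the dimer models, nematic order was proved in restricted parameter regimes by Jauslin--Lieb~\cite{JL} in 2018 and by He~\cite{He1,He2} in 2025 and 2026.
For purely hard particles, Disertori--Giuliani--Jauslin~\cite{DGJ} found a nematic phase of anisotropic plates in $\R^3$, and Hadas--Peled~\cite{HP} found a columnar phase of $2\times2$ squares on $\Z^2$.

The work closest to ours is that of He~\cite{He3} on Model~III.
It shows that, for fixed $\mu+2a>0$ and $\beta\ge\beta_0(\mu,a)$, there are exactly twelve extremal periodic Gibbs measures, all columnar.
It also identifies the mechanism: aligned layers admit more low-energy defects containing transverse plates than misaligned layers do.
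The proof combines chessboard estimates with a repair map and with van den Berg's disagreement percolation~\cite{vdB}.

Entropic selection among infinitely many ground states has also been studied within Pirogov--Sinai theory~\cite{PS,Z}.
Bricmont--Kuroda--Lebowitz~\cite{BKL} replaced ground states by restricted ensembles, Bricmont--Slawny~\cite{BS} developed a theory of dominant ground states, and Holick\'y--Zahradn\'ik~\cite{HZ} reduced the study of stratified phases to a one-dimensional problem.
We borrow ideas from all of these works, as explained in Section~\ref{sec:strategy}.
Since we need estimates that are uniform in $\mu$ and hold in every periodic Gibbs measure, we prove the required contour bounds directly.

\subsection{Model and main results}

Fix $d\ge3$ and $k\ge2$, and write $m:=d-1$.
The \textbf{plate} with \textbf{anchor} $x\in\Z^d$ and \textbf{normal} $i\in\{1,\dots,d\}$ is the set of sites
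\[
x+\{y\in\{0,\dots,k-1\}^d\mid y_i=0\}.
\]
Its \textbf{offset} is $(x_j \bmod k)_{j\ne i}$.
Let $\F$ be the set of plates.
A \textbf{configuration} is a set of pairwise disjoint plates, and $\Omega$ is the set of configurations.
A plate $t$ with normal $i$ is \textbf{linked} to the $2m$ plates $t\pm ke_j$, $j\ne i$.
The formal Hamiltonian is
\[
H(\sigma)=-\mu|\sigma|-a\,\#\{\text{linked pairs in }\sigma\}.
\]
Model~III is the case $d=3$, $k=2$.
At inverse temperature $\beta$, we use the parameters
\[
J:=\beta a/2,\qquad h:=\beta(\mu+ma).
\]

Let $\cC$ be the set of the $dk^m$ pairs (normal, offset).
For $q\in\cC$, let $g_q$ consist of all plates with that normal and offset.
It tiles $\Z^d$ by columns.
Put $g_0:=\varnothing$, and call the elements of $\{0\}\cup\cC$ \textbf{labels}.
A measure is \textbf{periodic} if some full-rank sublattice of $\Z^d$ preserves it.
Distances are taken in the sup-norm, and a plate is located at its anchor.

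\begin{theorem}[Low-temperature phase diagram]\label{thm:main}
There are $J_0,c>0$, depending only on $d$ and $k$, such that for each $J\ge J_0$ there is a number
\begin{equation}\label{eq:hc}
h_c=(dk^m-1)\,e^{-2mJ}\bigl(1+O(e^{-2J})\bigr)
\end{equation}
with the following property.
For $h\in\R$, let
\[
\cQ(h):=\begin{cases}\{0\}&\text{if }h<h_c,\\ \{0\}\cup\cC&\text{if }h=h_c,\\ \cC&\text{if }h>h_c.\end{cases}
\]
Then the model has distinct Gibbs measures $\P_q$, $q\in\cQ(h)$, satisfying:
\begin{enumerate}[label=(\alph*)]
\item $\P_q$ is extremal and is invariant under the translations that preserve $g_q$.
\item For columnar $q$ and $t\in g_q$,
\begin{equation}\label{eq:density}
\P_q(t\notin\sigma)=\bigl(e^{-h-2mJ}+mk\,e^{-4mkJ}\bigr)\bigl(1+O(e^{-2J})\bigr),
\end{equation}
and a plate outside $g_q$ is present with at most this probability.
Under $\P_0$, each plate is present with probability $O(e^{-2mJ})$.
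\item If measurable $f,f':\Omega\to[-1,1]$ depend only on the plates in $A,B\subseteq\F$, respectively, then
\[
|\Cov_{\P_q}(f,f')|\le\sum_{s\in A}e^{-cJ(1+\dist(s,B))}.
\]
\item A translation or coordinate permutation that maps $g_q$ to $g_{q'}$ maps $\P_q$ to $\P_{q'}$.
\item The periodic Gibbs measures are exactly the mixtures of the $\P_q$, $q\in\cQ(h)$.
\end{enumerate}
The implicit constants depend only on $d$ and $k$.
\end{theorem}

For Model~III, the transition point is
\[
\mu_c=-2a+11\beta^{-1}e^{-2\beta a}\bigl(1+O(e^{-\beta a})\bigr).
\]
A fixed $\mu>-2a$ exceeds $\mu_c$ once $\beta$ is large, so Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{He3}.
The two results compare as follows, where the last three rows refer to Model~III.
\begin{center}\small
\begin{tabular}{lll}
\toprule
&\cite[Theorem~1.1]{He3}&Theorem~\ref{thm:main}\\
\midrule
Plates&$d=3$, $k=2$&all $d\ge3$, $k\ge2$\\
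Parameters&$\mu>-2a$, $\beta\ge\beta_0(\mu,a)$&all $\mu$, $\beta a\ge 2J_0$\\
Missing reference plate&$O(e^{-\beta a/2})$&$(1+o(1))(e^{-\beta(\mu+4a)}+4e^{-8\beta a})$\\
In-plane correlation length&$O(\ell)$, with $\ell\ge e^{\beta\min\{\mu+8a,8a\}}$&$O(1/(\beta a))$\\
\bottomrule
\end{tabular}
\end{center}
In particular, the gas condenses directly into the columnar phase, with no periodic smectic or nematic phase in between.
Also, since $\mu_c>-2a$, the threshold $\beta_0(\mu,a)$ of~\cite{He3} must diverge as $\mu\downarrow-2a$.
As in~\cite{He3}, nothing is claimed about non-periodic Gibbs measures.

\subsection{Proof strategy}\label{sec:strategy}

\paragraph{Erasing small defects}
We erase all isolated defects of energy at most a fixed multiple of $J$, which leaves a \emph{skeleton}.
Summing over the erased defects gives a weak, rapidly decaying interaction for the skeleton.
This step follows the approach of~\cite{BKL,BS}.

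\paragraph{Synchronizing the layers}
On layered skeletons the interaction is one-dimensional, much as in~\cite{HZ}.
We show that it penalizes every change from one layer to the next.
For two full layers, this rests on an extension of the defect count of~\cite{He3} to general $d$ and $k$.
Near $h=0$, empty layers also compete.
They attract one another, because a lone transverse plate needs $k$ consecutive empty layers.

\paragraph{Replacing the chessboard estimate}
On blocks of exponentially large size, these weak penalties add up to a Peierls condition.
A version of the fixed-point construction of~\cite{PS} then gives an upper bound on partition functions of the type found in~\cite{Z}.
We pass to arbitrary periodic Gibbs measures by comparing boundary conditions, an idea used for chessboard estimates in~\cite{BK,HP}.

\paragraph{Returning to the microscopic scale}
The blocks serve only to assign a label to each phase.
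As in~\cite{He3}, we finish with disagreement percolation, but we apply it directly to individual broken links.
This is why the block size does not appear in the decay rate.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and quotes the tools we need.
Section~\ref{sec:defects} constructs the skeleton and analyzes transverse defects.
Section~\ref{sec:sync} proves the synchronization inequality, and Section~\ref{sec:peierls} converts it into bounds on probabilities.
Section~\ref{sec:order} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

The letters $C,c$ denote positive constants that depend only on $d,k$ and may change from line to line.
\emph{Bounded} means bounded by such a constant.
We always assume that $J$ is large in terms of $d$ and $k$.

\subsection{Basic definitions}

As in~\cite{He3}, the \textbf{attraction graph} $\bA$ on $\F$ joins linked plates, and two plates are \textbf{$\ddag$-adjacent} if they overlap or are linked.
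We call the edges of $\bA$ \textbf{links} and its components \textbf{sheets}.
Each sheet is a copy of $\Z^m$ and tiles a coordinate hyperplane, or \textbf{layer}.
The link $\{t,t+ke_j\}$ is located at the anchor of $t$.
For $A\subseteq\F$, let $\partial A$ be its edge boundary in $\bA$, so that $\partial(A\triangle A')=\partial A\,\triangle\,\partial A'$.
The elements of $\partial\sigma$ are the \textbf{broken links} of $\sigma$.

\begin{lemma}\label{lem:iso}
If $A\subseteq\F$ is finite and nonempty, then $|\partial A|\ge2m$ and $|A|\le|\partial A|^2$.
If $|A|\ge2$, then $|\partial A|\ge2m+2$.
\end{lemma}

\begin{proof}
Each axis-parallel line of a sheet that meets $A$ contains at least two links of $\partial A$.
One plate lies on $m\ge2$ such lines and is determined by any two of them.
Two plates lie on at least $m+1$ lines.
\end{proof}

The \textbf{rim} of a finite connected subset $D$ of a sheet is the set of links joining $D$ to the infinite component of its complement in the sheet.
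Every line through $D$ contains two links of the rim.
Hence a rim with $n$ links has $n\ge4$, and $\diam D\le kn$.
We also use two standard facts about boundaries.

\begin{lemma}[{\cite{Timar}; see also \cite[Appendix~B.15]{FV}}]\label{lem:timar}
\begin{enumerate}[label=(\roman*)]
\item A rim is connected if links on a common elementary square of the sheet are declared adjacent.
\item Give $\Z^d$ the sup-norm adjacency. If $Y$ is finite and connected and $O$ is a component of $\Z^d\setminus Y$, then the points of $O$ adjacent to $Y$ form a connected set.
\end{enumerate}
\end{lemma}

\subsection{The Hamiltonian and Gibbs measures}

Counting links gives $\beta H(\sigma)=J|\partial\sigma|-h|\sigma|$.
Gibbs measures are defined by the DLR equations, and they are Markov fields for $\ddag$-adjacency.
Call a site \textbf{costly} if $h\ge0$ and it is vacant, or if $h<0$ and it is covered.
Up to a constant,
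\[
\beta H(\sigma)=J|\partial\sigma|+|h|k^{-m}\,\#\{\text{costly sites}\}.
\]
For $h>0$ this is the shifted Hamiltonian used in~\cite{He3}.
If $A$ is finite and $\omega,\omega\triangle A\in\Omega$, let $E_\omega(A)$ be the change in $\beta H$ from $\omega$ to $\omega\triangle A$.

Set
\begin{equation}\label{eq:constants}
K:=20d^2k,\qquad \epsilon:=\frac1{4K^2},\qquad R:=10k^mK^3,\qquad L:=k\lceil e^{4mkJ}\rceil .
\end{equation}
We distinguish the \textbf{dilute} regime $h<-\epsilon J$, the \textbf{intermediate} regime $|h|\le\epsilon J$, and the \textbf{dense} regime $h>\epsilon J$.
The set $M(\sigma)$ of \textbf{marks} consists of the broken links and, in the dilute and dense regimes only, the costly sites.
A \textbf{possible mark} is any link or, in those two regimes, any site.
The \textbf{cost} $\|F\|$ of a set of possible marks is $J$ per link plus $|h|k^{-m}$ per site.
Every possible mark costs at least $\epsilon k^{-m}J$.

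\begin{lemma}\label{lem:bc}
Consider the plates anchored in a cube of side $n$, and an event depending only on those at distance more than $k$ from its complement.
The partition functions restricted to this event under any two boundary conditions differ by a factor $e^{O(n^{d-1})}$, where the constant may depend on $J$ and $h$.
\end{lemma}

\begin{proof}
Delete the plates of the cube within distance $k$ of its complement.
This map is at most $e^{O(n^{d-1})}$-to-one and changes the energy by $O(n^{d-1})$.
The remaining plates do not interact with the boundary condition.
\end{proof}

\subsection{The cluster expansion}

Consider a countable set of polymers $\xi$ with a symmetric, reflexive incompatibility relation $\not\sim$.
A \textbf{cluster} $\kappa$ is a finite multiset of polymers whose incompatibility graph is connected.
Write $w^\kappa$ for the product of its weights.
Its Ursell coefficient $\varphi(\kappa)$ does not depend on the weights and equals $1$ for a single polymer.

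\begin{theorem}[{\cite{KP}, \cite[Theorem~5.4]{FV}}]\label{thm:KP}
Suppose that $\bar w,\alpha\ge0$ satisfy $\sum_{\xi'\not\sim\xi}\bar w(\xi')e^{\alpha(\xi')}\le\alpha(\xi)$ for all $\xi$.
Then $\sum_{\kappa\ni\xi}|\varphi(\kappa)|\bar w^\kappa\le\bar w(\xi)e^{\alpha(\xi)}$.
For $0\le w\le\bar w$, the partition function of any finite set of polymers is $\exp\sum_\kappa\varphi(\kappa)w^\kappa$, the sum being over clusters of those polymers.
\end{theorem}

The last identity always holds at the level of formal power series in the weights.

\section{Ground states and defects}\label{sec:defects}

\subsection{Flat configurations}

A configuration without marks is called \textbf{flat}.
It is a union of sheets, and these are parallel because non-parallel sheets overlap.
In the dense regime all its layers are full, in the intermediate regime each layer is full or empty, and in the dilute regime it is empty.
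The same description holds locally.

\begin{lemma}\label{lem:flat}
Let $B$ be a box of sites, and suppose that $\sigma\in\Omega$ has no broken link within distance $k$ of $B$.
On the plates meeting $B$, $\sigma$ agrees with a union of disjoint parallel sheets.
If $B$ contains no mark, this union can be taken flat.
\end{lemma}

\begin{proof}
The plates of a given sheet that meet $B$ are connected in $\bA$, so $\sigma$ contains all or none of them.
In the first case they cover a cross-section of $B$.
Disjoint cross-sections are parallel, which gives the first claim.
For the second, in the dense regime, fill the layers that miss $B$ arbitrarily.
\end{proof}

\subsection{Skeletons}

Declare two possible marks adjacent if their distance is at most $R$.
A component $F$ of $M(\sigma)$ is \textbf{small} if $\|F\|\le KJ$.
In that case $|F|\le4k^mK^3$.
A \textbf{skeleton} is a configuration with no small component.

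A \textbf{small defect} is a pair $(A,F)$, where $A\subseteq\F$ is finite and nonempty, and $F$ is a connected set of possible marks with $\|F\|\le KJ$ whose set of links is $\partial A$.
By Lemma~\ref{lem:iso}, $\|F\|\ge4J$ and $|A|\le K^2$, so $A$ lies within distance $kK^2$ of $F$.
Two small defects are \textbf{compatible} if $\dist(F,F')>R$.
We say that $(A,F)$ \textbf{fits} $\omega\in\Omega$ if
\[
\omega\triangle A\in\Omega,\qquad \dist(F,M(\omega))>R,\qquad M(\omega\triangle A)=M(\omega)\cup F .
\]
Its weight $w_\omega(A,F)$ is $e^{-E_\omega(A)}$ if it fits and $0$ otherwise.
When it fits, $E_\omega(A)=\|F\|$, except in the intermediate regime, where the two differ by at most $|h||A|\le J/4$.
Thus
\begin{equation}\label{eq:weight}
w_\omega(A,F)\le e^{-3\|F\|/4}.
\end{equation}

\begin{proposition}\label{prop:skeleton}
The map $(\omega,\{(A_i,F_i)\})\mapsto\omega\triangle\bigcup_iA_i$ is a bijection from skeletons equipped with a compatible family of fitting small defects onto $\Omega$.
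Near any point, the skeleton $\sk(\sigma)$ and the small defects of $\sigma$ are determined by $\sigma$ within a bounded distance.
\end{proposition}

The proof rests on the fact that a small component can always be erased.

\begin{lemma}\label{lem:erase}
If $F$ is a small component of $M(\sigma)$, there is a unique small defect $(A,F)$.
Moreover, $\sigma':=\sigma\triangle A$ lies in $\Omega$, and $M(\sigma')=M(\sigma)\setminus F$.
\end{lemma}

\begin{proof}
An elementary square of a sheet has an even number of broken links, and $F$ contains all or none of them.
So the links of $F$ form a finite cut in each sheet.
Since $m\ge2$, exactly one side of this cut is finite.
Let $A$ be the union of the finite sides.
Then $|A|\le K^2$, and $\partial\sigma'=\partial\sigma\setminus F$ has no element within distance $R$ of $F$.

Suppose that distinct $t,t'\in\sigma'$ overlap.
They lie in different sheets, and one of them is in $A$.
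Since $d\ge3$, some direction $e_j$ is parallel to both.
As there are no broken links nearby, $t+nke_j$ and $t'+nke_j$ belong to $\sigma'$ for $0\le n\le K^2$.
These are $K^2+1$ overlapping pairs with no plate in common, and each must contain a plate of $A$.
This is impossible, so $\sigma'\in\Omega$.

It remains to treat site marks in the dilute and dense regimes.
Let $x$ be a site that is in $F$ or is covered by $A$, and suppose that $x$ is costly for $\sigma'$.
Lemma~\ref{lem:flat}, applied to the cube of radius $R/2$ around $x$, gives a segment of more than $R$ sites that are costly for $\sigma'$.
Each of them is covered by $A$, or else is costly for $\sigma$ and hence in $F$.
So $R<k^mK^2+4k^mK^3$, contrary to~\eqref{eq:constants}.
Thus no such $x$ is costly for $\sigma'$.
Sites not covered by $A$ keep their status, and the costly sites of $\sigma$ covered by $A$ lie in $F$.
Hence $M(\sigma')=M(\sigma)\setminus F$, and in particular $A\ne\varnothing$.
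\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:skeleton}]
The plate sets of compatible small defects are more than $R/2$ apart.
Since marks and the hard-core constraint are local, such defects can be inserted or erased independently.
So $\omega\triangle\bigcup_iA_i$ is a configuration whose small components are exactly the $F_i$.
The inverse map erases all small components by Lemma~\ref{lem:erase}.
Locality holds because small components have bounded diameter.
\end{proof}

\subsection{The effective interaction}

Each small defect is incompatible with boundedly many others.
Theorem~\ref{thm:KP} therefore applies with $\bar w=e^{-\|F\|/4}\le e^{-J}$ and $\alpha=1$.
For a cluster $\kappa$, let $\|\kappa\|$ be its total cost and $X_\kappa$ the union of its plate sets.
Let $\bx(X)$ be the smallest box containing the sites covered by $X$.
By~\eqref{eq:weight}, and because $\kappa$ has at most $\|\kappa\|/4J$ members,
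\begin{equation}\label{eq:decay}
\sum_{\kappa\text{ mod }\Z^d}|\varphi(\kappa)|\,e^{\|\kappa\|/2}\sup_\omega w_\omega^\kappa\le Ce^{-J},
\qquad |X_\kappa|+\diam\bx(X_\kappa)\le C\|\kappa\|/J .
\end{equation}
Define
\[
\Phi_X(\omega):=\sum_{\kappa:\,X_\kappa=X}\varphi(\kappa)w_\omega^\kappa .
\]
This depends only on $\omega$ within a bounded distance of $X$.
The compatible families of small defects inside a finite $\F'\subseteq\F$ have total weight $\exp\sum_{X\subseteq\F'}\Phi_X(\omega)$.

Let $\Phi^\low_X$ be the part of $\Phi_X$ with $\|\kappa\|\le KJ$.
Over a flat $g$, this part does not feel the artificial exclusion radius $R$.
Call a finite, nonempty, $\ddag$-connected $A$ with $g\triangle A\in\Omega$ a \textbf{defect component}.
Give it weight $e^{-E_g(A)}$ and cost $\|M(g\triangle A)\|$, and call two components incompatible if their union is $\ddag$-connected.

\begin{lemma}\label{lem:natural}
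For flat $g$, $\Phi_X^\low(g)$ is the sum of $\varphi(\kappa)w^\kappa$ over the clusters of defect components with union $X$ and total cost at most $KJ$.
\end{lemma}

\begin{proof}
Attach one formal variable to link marks and another to site marks, and work modulo monomials of cost greater than $KJ$.
For finite $\F'$, sum $e^{-E_g(A)}$, times the monomial of $M(g\triangle A)$, over all $A\subseteq\F'$ with $g\triangle A\in\Omega$.
Splitting $A$ into $\ddag$-components identifies this sum with the partition function of defect components in $\F'$.
It is also the partition function of small defects in $\F'$, by Proposition~\ref{prop:skeleton}.
Indeed, if the cost is at most $KJ$, then $\sk(g\triangle A)$ is flat and differs from $g$ in finitely many plates, so it equals $g$.
Take formal logarithms, apply M\"obius inversion in $\F'$, and set both variables equal to $1$.
\end{proof}

Up to translation, only boundedly many clusters occur in Lemma~\ref{lem:natural}, and their coefficients are bounded.
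In the intermediate regime, Lemma~\ref{lem:iso} shows that each of them, other than a single plate taken once, satisfies
\begin{equation}\label{eq:nonsingle}
w^\kappa\le e^{-(2m+2)J+K^2|h|}\le e^{-(2m+2)J+J/4}.
\end{equation}

\subsection{Transverse defects}

Let $g$ be flat with layers normal to $e_d$, and call plates with any other normal \textbf{transverse}.
Let $A$ be finite with $g\triangle A\in\Omega$, and suppose that $A$ meets only full layers.
Write $A^-:=A\cap g$ and $A^+:=A\setminus g$.
Then $A^-$ covers every site covered by $A^+$, and
\begin{equation}\label{eq:energy}
E_g(A)=h(|A^-|-|A^+|)+J(|\partial A^-|+|\partial A^+|).
\end{equation}
If $A$ contains a transverse plate, then $A^-$ meets at least $k$ layers.
We call such an $A$ \textbf{elementary} if $|A^-|=k$.
Put
\[
E_n:=(k-n)h+2m(k+n)J\quad(1\le n\le k),\qquad E_*:=\min_nE_n .
\]
The next lemma extends the classification of minimum-energy defects in~\cite[Section~3]{He3}.

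\begin{lemma}\label{lem:transverse}
Let $A$ be as above and contain a transverse plate.
\begin{enumerate}[label=(\roman*)]
\item If $A$ is elementary, then $A^+$ consists of $n\le k$ parallel transverse plates, and $E_g(A)=E_n$.
\item Fix $k$ consecutive full layers. Modulo horizontal translations by $k\Z^m$, they carry exactly $m\binom kn$ elementary defects with $|A^+|=n$ if their offsets all agree, and at most $\binom kn$ otherwise.
\item Let $A$ be non-elementary. If $h\ge0$, then $E_g(A)\ge E_*+2J$, and if also $|A^-|=|A^+|$, then $E_g(A)\ge E_k+2J$. If $-\epsilon J\le h<0$ and $|\partial A|\le K$, then $E_g(A)\ge E_*+J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Here $A^-$ has one plate in each layer of an interval $I$ of length $k$, so $A^+$ has no horizontal plate.
Let $B$ be the intersection of the horizontal projections of these $k$ plates.
It is a box with sides at most $k$.
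A plate of $A^+$ with normal $i$ lies in $B\times I$.
It is therefore a complete cross-section of $B\times I$, and the $k$ offsets agree in every coordinate other than $i$.
Disjoint cross-sections are parallel, and~\eqref{eq:energy} gives the energy.

(ii) The possible boxes $B$ form a $k\Z^m$-periodic partition of $\Z^m$.
Given the normal $i$, the defect is thus determined up to translation by the set of the $i$th coordinates of its $n$ inserted plates modulo $k$.
If the offsets agree, all $m$ normals and all $\binom kn$ sets occur.
If they disagree in some coordinate, that coordinate is the only possible normal.

(iii) By Lemma~\ref{lem:iso}, $|\partial A^-|\ge2mk+2$.
Choose a transverse $t\in A^+$, with normal $i$, and let $n$ be the number of hyperplanes normal to $e_i$ that contain a plate of $A^+$.
Then $|\partial A^+|\ge2mn$.
Consider one of the $k^m$ lines in direction $e_i$ that meet $t$.
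A plate with normal other than $i$ meets this line in $0$ or $k$ sites.
So the number of sites of the line that are covered by $A^-$, but not by a plate of $A^+$ with normal other than $i$, is a positive multiple of $k$.
At most $n$ of these sites are covered by $A^+$, so at least $k-n$ become vacant.
Summing over the lines gives $|A^-|-|A^+|\ge k-n$.
For $h\ge0$ we conclude that $E_g(A)\ge E_{\min\{n,k\}}+2J$, with $n\ge k$ if $|A^-|=|A^+|$.
In the last case, $E_g(A)\ge(2mk+2+2m)J-J/4\ge E_1+J$.
\end{proof}

\section{Synchronization of layers}\label{sec:sync}

We now show that the effective interaction favors the configurations $g_q$ over all other flat ones.
Call a set of the form $X_\kappa$ \textbf{short} if $\diam\bx(X_\kappa)\le L/2$, and \textbf{long} otherwise.
Let $\chi_x(\omega):=|h|k^{-m}\one_{x\text{ costly}}$ in the intermediate regime and $\chi_x:=0$ in the other two.
This is the part of the energy not carried by marks.
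A \textbf{cell} is a translate of $\{0,\dots,k-1\}^d$ by $k\Z^d$.
For a cell $\Delta$, set
\[
U_\Delta(\omega):=\sum_{x\in\Delta}\Biggl[-\chi_x(\omega)+\sum_{X\text{ short}:\ x\in\bx(X)}\frac{\Phi_X(\omega)}{|\bx(X)|}\Biggr].
\]
Define $U^\low_\Delta$ in the same way from $\Phi^\low$.
By~\eqref{eq:decay} and~\eqref{eq:constants},
\begin{equation}\label{eq:high}
\Bigl|U_\Delta+\sum_{x\in\Delta}\chi_x\Bigr|\le Ce^{-J},\qquad |U_\Delta-U^\low_\Delta|\le Ce^{-KJ/2}\le e^{-J}/L .
\end{equation}

For labels $q$ with $g_q$ flat, put $\psi_q:=U_\Delta(g_q)$ and $\psi_q^\low:=U^\low_\Delta(g_q)$.
These do not depend on $\Delta$, and by symmetry they are the same for all $q\in\cC$.
Let $\psi_*:=\max_q\psi_q$.
Some flat $g_q$ has $\chi\equiv0$, so $\psi_*\ge-Ce^{-J}$.
The set of \textbf{competing labels} is
\[
\cQ_*:=\{q\mid g_q\text{ is flat and }\psi_q\ge\psi_*-1/L\}.
\]

Let $v_0:=e^{h-2mJ}$ in the intermediate regime, and let $v_1:=e^{-E_*}$ in the intermediate and dense regimes.
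In the remaining cases, set $v_0$ or $v_1$ equal to $1$.
Since $E_*\le E_k=4mkJ$, both lie in $[1/L,1]$.
In the intermediate regime, $v_1\le e^{-J}v_0$.

Given $\omega\in\Omega$, let $q(x)$ be $0$ if the site $x$ is vacant, and $q$ if it is covered by a plate of $\omega\cap g_q$.
Define
\[
\phi^\circ_x:=\begin{cases}
v_0&\text{if $x$ is vacant and has a covered nearest neighbor},\\
v_1&\text{if $x$ is covered and has a covered nearest neighbor $y$ with $q(y)\ne q(x)$},\\
0&\text{otherwise},
\end{cases}
\]
and $\phi_x:=\phi^\circ_x+L^{-1}\one_{q(x)\notin\cQ_*}$.
If $\phi^\circ$ vanishes on a box, then $q(x)$ has a constant value $q$ there, and $\omega=g_q$ on the plates anchored in the box.

\begin{proposition}[Synchronization inequality]\label{prop:sync}
For all $\omega\in\Omega$ and all cells $\Delta$,
\[
U_\Delta(\omega)-\psi_*\le-c\sum_{x\in\Delta}\phi_x+C\sum_{f\in M(\omega)}e^{-\dist(f,\Delta)}+Ce^{-J}\sum_{y\in\Z^d}e^{-\dist(y,\Delta)}\phi_y .
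\]
\end{proposition}

We first treat the low-order terms over a flat configuration.

\begin{lemma}\label{lem:sync}
For flat $g$,
\[
U^\low_\Delta(g)\le\sum_{x\in\Delta}\bigl(k^{-d}\psi^\low_{q(x)}-c\phi^\circ_x\bigr)+Ce^{-J}\max_{\dist(y,\Delta)\le C}\phi^\circ_y .
\]
\end{lemma}

\begin{proof}
Assume that the layers are normal to $e_d$, and let $s_j$ be the label of layer $j$.
For an interval $I$, let $\Psi_I(s)$ be the sum of $\Phi^\low_X(g)$ over the sets $X$ for which $\bx(X)$ has vertical extent $I$, modulo horizontal translations by $k\Z^m$.
By Lemma~\ref{lem:natural}, it depends only on $s|_I$, and it vanishes unless $|I|$ is bounded.
Write $\Psi_I(q)$ for its value on the constant sequence $q$.
A cell contains one horizontal period of each layer it meets, so
\begin{equation}\label{eq:oned}
U^\low_\Delta(g)-k^{-d}\sum_{x\in\Delta}\psi^\low_{q(x)}=\sum_{j}\sum_{I\ni j}\frac{\Psi_I(s)-\Psi_I(s_j)}{|I|},
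\end{equation}
where $j$ runs over those $k$ layers.
Only intervals on which $s$ is not constant contribute.
For these, every contributing cluster contains a transverse plate, since a $\ddag$-connected set of parallel plates stays in one layer.

Suppose first that all layers in $I$ are full.
By Lemma~\ref{lem:transverse}, a contributing cluster that is not a single elementary defect has weight at most $e^{-J}v_1$.
The same bound holds for an elementary defect omitted because its cost exceeds $KJ$.
Since $m\ge2$, part~(ii) of that lemma gives
\begin{equation}\label{eq:full}
\Psi_I(s)-\Psi_I(s_j)\le-v_1\one_{|I|=k}+Ce^{-J}v_1 .
\end{equation}
In this case $\phi^\circ=v_1$ on some layer of $I$.

Suppose next that $I$ has both full and empty layers, so that we are in the intermediate regime.
A single transverse plate is a defect component exactly when its $k$ layers are empty, and its weight is then $v_0$.
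All other clusters have weight at most $e^{-J}v_0$ by~\eqref{eq:nonsingle}.
Hence
\begin{equation}\label{eq:mixed}
\Psi_I(s)-\Psi_I(s_j)\le-v_0\one_{|I|=k,\ s_j=0}+Ce^{-J}v_0 .
\end{equation}
In this case $\phi^\circ=v_0$ on some layer of $I$.

The positive terms in~\eqref{eq:full} and~\eqref{eq:mixed} fit into the stated error.
If $\phi^\circ>0$ on layer $j$, choose $I$ of length $k$ containing $j$ and the neighboring layer responsible.
This interval contributes $-\phi^\circ/k$ to~\eqref{eq:oned}, unless layer $j$ is full and $I$ contains an empty layer.
In that case $\phi^\circ=v_1\le e^{-J}v_0$ on layer $j$, so the missing term also fits into the error.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sync}]
Let $R_1$ be a large constant, and let $r$ be the distance from $\Delta$ to the nearest mark or site with $\phi^\circ>0$.
Recall that $\phi\ge1/L$ at such a site.
Note also that $\psi_q\le\psi_*-L^{-1}\one_{q\notin\cQ_*}$ whenever $g_q$ is flat.

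If a mark lies within distance $R_1$ of $\Delta$, the claim follows from $U_\Delta-\psi_*\le1$ and $\phi\le2$.

If there is no such mark but $r\le R_1$, then $\omega$ agrees with a flat configuration near $\Delta$ by Lemma~\ref{lem:flat}.
Apply Lemma~\ref{lem:sync} and~\eqref{eq:high}.
The additional error $2e^{-J}/L$ is absorbed by the site at distance $r$.

If $r>R_1$, then $\omega$ agrees with a flat $g_q$ at distances less than $r$ from $\Delta$.
Only clusters of diameter at least $r-C$ contribute to $U_\Delta(\omega)-\psi_q$.
By~\eqref{eq:decay}, this difference is at most $Ce^{-cJ(r-C)}\le Ce^{-r}e^{-J}/L$ if $R_1$ is large enough.
It is absorbed by the mark or site at distance $r$, and it vanishes if $r=\infty$.
\end{proof}

\section{Peierls bounds without reflection positivity}\label{sec:peierls}

A \textbf{block} is a translate of $\{0,\dots,L-1\}^d$ by $L\Z^d$.
We identify the set of blocks with $\Z^d$ and give it the sup-norm adjacency.
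For a set $W$ of blocks, $W^+$ is $W$ together with its neighbors, and $\dex W:=W^+\setminus W$.
For finite connected $Y$, let $\Int Y$ be the union of the finite components of its complement.
The \textbf{hull} of $Y$ is $V(Y):=Y\cup\Int Y$.
Fix $\tau=\tau(d)$ so large that
\begin{equation}\label{eq:tau}
\sum_{Y:\ 0\in V(Y)^+}e^{-(\tau-4)|Y|}\le1 .
\end{equation}
Given a skeleton $\omega$, a block $b$ is \textbf{good with label} $q\in\cQ_*$ if $\omega=g_q$ on the plates anchored in $b^+$.
If there is no such $q$, it is \textbf{bad}.
Adjacent good blocks have the same label.
This section proves the following substitute for the chessboard estimate.

\begin{theorem}\label{thm:rare}
For every periodic Gibbs measure $\P$, finite set $F$ of possible marks, and finite set $T$ of blocks,
\[
\P\bigl(F\subseteq M(\sigma),\text{ and all blocks of $T$ are bad for }\sk(\sigma)\bigr)\le e^{-\|F\|/5-(\tau-1)|T|}.
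\]
\end{theorem}

\subsection{Contours}

Put
\[
u_b(\omega):=-\|M(\omega)\cap b\|+\sum_{\Delta\subseteq b}(U_\Delta(\omega)-\psi_*).
\]
On a good block with label $q$, this equals $-\delta_q$, where $\delta_q:=(L/k)^d(\psi_*-\psi_q)\ge0$.
For long $X$, define $f_X\ge0$ by
\[
1+f_X(\omega)=\exp\bigl(\Phi_X(\omega)+\sup|\Phi_X|\bigr).
\]
The added constant does not affect probabilities.
Let $\overline X$ consist of the blocks containing anchors of $X$ and their neighbors.
It is connected, and $f_X$ depends only on $\omega$ in $\overline X$.
By~\eqref{eq:decay}, a cluster with long $X_\kappa$ has $\|\kappa\|\ge cJL$ and $|\overline{X_\kappa}|\le C\|\kappa\|/J$.
So for any fixed constant $\tau'$ and large $J$,
\begin{equation}\label{eq:long}
\sum_{X\text{ long}:\ b\in\overline X}e^{\tau'|\overline X|}\sup f_X\le CL^de^{-cJL}\le1 .
\end{equation}

Consider pairs $(\omega,\cX)$, where $\omega$ is a skeleton differing in finitely many plates from some $g_q$, $q\in\cQ_*$, and $\cX$ is a finite collection of long sets.
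A block is \textbf{incorrect} if it is bad or lies in $\overline X$ for some $X\in\cX$.
A \textbf{contour} $\gamma$ consists of a component $Y_\gamma$ of the incorrect blocks, the restriction of $\omega$ to it, and the collection $\cX_\gamma$ of those $X\in\cX$ with $\overline X\subseteq Y_\gamma$.

Let $O$ be a component of the complement of $Y_\gamma$.
By Lemma~\ref{lem:timar}(ii), the blocks of $O$ adjacent to $Y_\gamma$ have a common label $q'$, which we assign to $O$.
The blocks of $Y_\gamma$ adjacent to $O$ then carry $g_{q'}$.
The label of the infinite component is the \textbf{type} of $\gamma$, and $\Int_{q'}\gamma$ is the union of the finite components labeled $q'$.
The sets $\dex\Int_{q'}\gamma$, $q'\in\cQ_*$, are disjoint subsets of $Y_\gamma$.

The value of $u_b$, the hard-core constraint at $b$, and the absence of a small component meeting $b$ are all determined in $b^+$.
Consequently, filling each $O$ with its $g_{q'}$ yields a skeleton $\omega_\gamma$ such that $\gamma$ is the only contour of $(\omega_\gamma,\cX_\gamma)$.
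For the same reason, any finite family of contours with supports at mutual distance greater than $1$ and with matching labels comes from a unique pair.
This is the usual contour representation~\cite[Chapter~7]{FV}.
Write $M_\gamma:=M(\omega_\gamma)$ and
\[
\rho(\gamma):=\prod_{b\in Y_\gamma}e^{u_b(\omega_\gamma)}\prod_{X\in\cX_\gamma}f_X(\omega_\gamma)\ge0 .
\]

\begin{proposition}[Peierls condition]\label{prop:peierls}
For every finite connected $Y$,
\[
\sum_{\gamma:\,Y_\gamma=Y}\rho(\gamma)e^{\|M_\gamma\|/4}\le e^{-2\tau|Y|}.
\]
\end{proposition}

\begin{proof}
All marks of $\omega_\gamma$ and all its sites with $\phi>0$ lie in $Y$.
Sum Proposition~\ref{prop:sync} over the cells of $Y$.
Since $C|M_\gamma|\le\|M_\gamma\|/8$, we get
\[
\sum_{b\in Y}u_b(\omega_\gamma)\le-\tfrac78\|M_\gamma\|-c\sum_x\phi_x .
\]
If a bad block $b$ has no mark in $(b^+)^+$, then $\omega_\gamma$ agrees with a flat configuration around $b^+$.
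As $b$ is bad, $\phi\ge1/L$ at some site of $b^+$, and hence on a whole cross-section of $b^+$.
This contributes at least $L^{m-1}\ge L$ to $\sum_x\phi_x$.
Every other bad block is within block distance $2$ of a mark, which costs at least $cJ$.
Therefore $\|M_\gamma\|/8+c\sum_x\phi_x$ is at least $cJ$ times the number of bad blocks.
For any fixed $\tau'$ and large $J$, it follows that
\[
\rho(\gamma)e^{\|M_\gamma\|/4}\le e^{-\tau'|Y|}\,e^{-\|M_\gamma\|/2}\prod_{X\in\cX_\gamma}e^{\tau'|\overline X|}\sup f_X .
\]

A contour is determined by its type $q$, by $M_\gamma$, and by $\cX_\gamma$, because the finite set $\omega_\gamma\triangle g_q$ is determined by its boundary.
The sum over $\cX_\gamma$ contributes at most $e^{|Y|}$ by~\eqref{eq:long}.
Every component $F$ of $M_\gamma$ has $\|F\|>KJ$, so $e^{-\|F\|/2}\le e^{-KJ/4}e^{-cJ|F|}$.
The sum over $M_\gamma$ therefore contributes at most
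\[
\exp\Bigl(CL^d|Y|e^{-KJ/4}\sum_{n\ge1}C^ne^{-cJn}\Bigr)\le e^{|Y|},
\]
where we used $K/4>4dmk$.
Take $\tau'=2\tau+2+\log(dk^m+1)$.
\end{proof}

\subsection{An upper bound on partition functions}

For $q\in\cQ_*$ and finite $W$, let $Z^q(W)$ be the sum of $\prod_{b\in W}e^{u_b(\omega)}\prod_{X\in\cX}f_X(\omega)$ over the pairs with $\omega\triangle g_q$ finite whose contours all satisfy $V(Y_\gamma)^+\subseteq W$.
Sorting by the outermost contours gives
\begin{equation}\label{eq:recursion}
Z^q(W)=\sum_{\Gamma}e^{-\delta_q|\Ext|}\prod_{\gamma\in\Gamma}\rho(\gamma)\prod_{q'}Z^{q'}(\Int_{q'}\gamma).
\end{equation}
Here $\Gamma$ runs over families of contours of type $q$ with $V(Y_\gamma)^+\subseteq W$ and with hulls at mutual distance greater than $1$, and $\Ext$ is $W$ minus these hulls.
Let $\Lambda_n:=\{-n,\dots,n\}^d$, viewed as a set of blocks, and
\[
\lambda:=\max_{q\in\cQ_*}\limsup_{n\to\infty}|\Lambda_n|^{-1}\log Z^q(\Lambda_n).
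\]
This number is finite, and it is nonnegative because $\delta_q=0$ for some $q$.

\begin{proposition}\label{prop:upper}
For all $q\in\cQ_*$ and finite $W$, we have $Z^q(W)\le e^{\lambda|W|+|\dex W|}$.
\end{proposition}

\begin{proof}
The bound is trivial for $W=\varnothing$.
Assume it for all labels and all sets of fewer than $n$ blocks, and fix $q$.
In this proof, $Y$ ranges over connected sets with $|V(Y)|\le n$.
There are finitely many of these up to translation.
By the induction hypothesis and Proposition~\ref{prop:peierls},
\[
\zeta(Y):=e^{-\lambda|V(Y)|}\sum_{\gamma\text{ of type }q:\ Y_\gamma=Y}\rho(\gamma)\prod_{q'}Z^{q'}(\Int_{q'}\gamma)\le e^{-(\tau-1)|Y|}.
\]
For $t\in\R$ and any finite $W$, let $G_t(W):=\sum e^{-t|\Ext|}\prod_Y\zeta(Y)$, summed over families of such $Y$ placed as in~\eqref{eq:recursion}.
With $t:=\lambda+\delta_q$,
\begin{equation}\label{eq:G}
G_t(W)\le e^{-\lambda|W|}Z^q(W),\quad\text{with equality if }|W|\le n .
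\end{equation}

Consider translation-invariant weights $0\le z(Y)\le e^{-(\tau-3)|Y|}$.
Let $\Xi_z(W)$ be the partition function of the polymers $Y$ with $V(Y)^+\subseteq W$, two of which are incompatible if their distance is at most $1$.
By~\eqref{eq:tau}, Theorem~\ref{thm:KP} applies with $\alpha(Y)=|Y|$.
For a cluster $\kappa$, the set $S_\kappa:=\bigcup_{Y\in\kappa}V(Y)^+$ is connected, and $\sum_{\kappa:\,0\in S_\kappa}|\varphi(\kappa)|z^\kappa\le1$.
So $s(z):=\sum_{\kappa:\,0\in S_\kappa}\varphi(\kappa)z^\kappa/|S_\kappa|$ is continuous in $z$, and
\begin{equation}\label{eq:Xi}
|s(z)|\le1,\qquad\bigl|\log\Xi_z(W)-s(z)|W|\bigr|\le|\dex W| .
\end{equation}
The second bound holds because only clusters with $S_\kappa\cap\dex W\ne\varnothing$ contribute to the difference.

By~\eqref{eq:Xi}, the continuous map
\[
z\longmapsto\bigl(\zeta(Y)\,e^{s(z)|V(Y)|}/\Xi_z(\Int Y)\bigr)_Y
\]
sends this finite-dimensional box of weights into itself.
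Brouwer's theorem gives a fixed point $z$.
Put $s:=s(z)$.
Sorting $\Xi_z(W)$ by its outermost polymers and using $z(Y)\Xi_z(\Int Y)=\zeta(Y)e^{s|V(Y)|}$, we find that $\Xi_z(W)=e^{s|W|}G_s(W)$.
Thus $|\log G_s(W)|\le|\dex W|$ for all $W$.

We claim that $t\ge s$.
Each hull has a neighbor in $\Ext$, and a block is adjacent to at most $3^d$ hulls.
So every term of $G_t(W)$ has $|\Ext|\ge|W|/(1+3^dn)$.
If $t<s$, then $G_t(\Lambda_l)$ would grow exponentially in $|\Lambda_l|$ as $l\to\infty$, contradicting~\eqref{eq:G} and the definition of $\lambda$.
Hence $G_t(W)\le G_s(W)\le e^{|\dex W|}$, and~\eqref{eq:G} closes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rare}}

Choose $q\in\cQ_*$ and a sequence $n\to\infty$ along which $Z^q(\Lambda_n)=e^{\lambda|\Lambda_n|+o(n^d)}$.
Error terms in $n$ may depend on $J$ and $h$, but not on $F$ or $T$.
Denote the event in the theorem by $\cE(F,T)$.

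\paragraph{Step 1: the skeleton}
Let $\nu_n$ be the probability measure on pairs with partition function $Z^q(\Lambda_n)$.
Let $T'$ consist of $T$ and the blocks containing elements of $F$.
Let $\Gamma$ be the family of contours whose hulls meet $T'$.
A contour surrounding a member of $\Gamma$ also belongs to $\Gamma$.
So $\Gamma$ has matching labels, and it splits $\Lambda_n\setminus\bigcup_{\gamma\in\Gamma}Y_\gamma$ into regions $W_{q'}$, one for each label.
Every other contour has $V(Y_\gamma)^+$ inside one of these regions.
By Proposition~\ref{prop:upper}, the pairs with a given $\Gamma$ have total weight at most
\[
\prod_{\gamma\in\Gamma}\rho(\gamma)\prod_{q'}Z^{q'}(W_{q'})\le e^{\lambda|\Lambda_n|+|\dex\Lambda_n|}\prod_{\gamma\in\Gamma}\rho(\gamma)e^{|Y_\gamma|}.
\]
The marks of $\omega$ in $F$ and the bad blocks in $T$ all belong to contours of $\Gamma$.
Therefore
\begin{align}
\E_{\nu_n}\,e^{\|F\cap M(\omega)\|/4+\tau\#\{\text{bad }b\in T\}}
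&\le e^{o(n^d)}\prod_{\gamma:\ V(Y_\gamma)\cap T'\ne\varnothing}\bigl(1+\rho(\gamma)e^{\|M_\gamma\|/4+(\tau+1)|Y_\gamma|}\bigr)\notag\\
&\le e^{o(n^d)+|F|+|T|},\label{eq:step1}
\end{align}
by Proposition~\ref{prop:peierls} and~\eqref{eq:tau}.

\paragraph{Step 2: the small defects}
Consider the configurations whose skeleton differs finitely from $g_q$ and has all its bad blocks in $\Lambda_{n-1}$, and whose small defects consist of plates anchored in $\Lambda_n$.
Let $\pi_n$ be the probability measure on them proportional to $e^{-\beta H}$.
By Proposition~\ref{prop:skeleton}, the law of the skeleton under $\pi_n$ is proportional to
\[
\exp\Bigl(-\|M(\omega)\|-\sum_{x\text{ in }\Lambda_n}\chi_x(\omega)+\sum_{X\text{ anchored in }\Lambda_n}\Phi_X(\omega)\Bigr).
\]
Summing over $\cX$ shows that the law of $\omega$ under $\nu_n$ has the same form, except for terms $\Phi_X$ with $X$ coming within two blocks of the boundary of $\Lambda_n$.
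By~\eqref{eq:decay}, the two laws agree up to a factor $e^{O(n^{d-1})}$.
So~\eqref{eq:step1} also holds under $\pi_n$.

Given the skeleton $\omega$, any prescribed small defects are all present with probability at most the product of their weights.
By~\eqref{eq:weight},
\[
\E_{\pi_n}\bigl[e^{\|F\cap(M(\sigma)\setminus M(\omega))\|/4}\bigm|\omega\bigr]\le\prod_{(A',F'):\ F'\cap F\ne\varnothing}\bigl(1+e^{-\|F'\|/2}\bigr)\le e^{|F|}.
\]
Since $2|F|\le\|F\|/20$, Markov's inequality gives
\begin{equation}\label{eq:step2}
\pi_n(\cE(F,T))\le e^{o(n^d)}e^{-\|F\|/5-(\tau-1)|T|}.
\end{equation}

\paragraph{Step 3: periodic Gibbs measures}
By the locality in Proposition~\ref{prop:skeleton}, the support of $\pi_n$ is stable under admissible changes inside $\Lambda_{n-4}$.
Hence $\pi_n$ satisfies the DLR equation there.
By Lemma~\ref{lem:bc}, \eqref{eq:step2} holds with $\P$ in place of $\pi_n$ whenever the event is determined in $\Lambda_{n-5}$.

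Now fix $F$ and $T$, and put $\eta:=e^{-\|F\|/5-(\tau-1)|T|}$.
Choose a full-rank sublattice of $L\Z^d$ that preserves $\P$ and is so sparse that the translates of $F$ are disjoint, as are those of $T$.
Let $\cE_1,\dots,\cE_N$ be the corresponding translates of $\cE(F,T)$ that are determined in $\Lambda_{n-5}$.
Then $N$ is of order $n^d$.
An intersection of $j$ of them is an event of the same form, so it has probability at most $e^{o(n^d)}\eta^j$.
For $\theta>0$, Jensen's inequality and expansion of the product give
\[
(1+\theta)^{N\P(\cE(F,T))}\le\E\prod_{i=1}^N(1+\theta\one_{\cE_i})\le e^{o(n^d)}(1+\theta\eta)^N .
\]
Letting $n\to\infty$ yields $\P(\cE(F,T))\log(1+\theta)\le\log(1+\theta\eta)$.
Divide by $\theta$ and let $\theta\downarrow0$. \qed

\section{Condensation and columnar order}\label{sec:order}

\subsection{At most one phase for each label}

\begin{proposition}\label{prop:phases}
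For every $h$, there are a nonempty set $\widetilde\cQ(h)\subseteq\cQ_*$ and distinct Gibbs measures $\P_q$, $q\in\widetilde\cQ(h)$, satisfying (a), (c), (d) and (e) of Theorem~\ref{thm:main} with $\widetilde\cQ(h)$ in place of $\cQ(h)$.
The set $\widetilde\cQ(h)$ contains all of $\cC$ or none of it, and
\begin{equation}\label{eq:crude}
\P_q(t\in\sigma\triangle g_q)\le e^{-J/2}\quad\text{for all }t\in\F .
\end{equation}
\end{proposition}

We use van den Berg's theorem in the following form.

\begin{theorem}[{\cite{vdB}, \cite[Theorem~8.2]{HP}}]\label{thm:vdB}
Let $\sigma,\sigma'$ be independent samples from Gibbs measures $\P,\P'$ of the same Markov random field.
If almost surely their disagreement set has no infinite component, then $\P=\P'$ and $\P$ is extremal.
In that case, if $f,f'$ take values in $[-1,1]$ and depend only on $A,B$, respectively, then $|\Cov_\P(f,f')|$ is at most twice the probability that a disagreement path joins $A$ to $B$.
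\end{theorem}

\begin{lemma}\label{lem:label}
Let $\P$ be a Gibbs measure that is ergodic under a full-rank sublattice of $L\Z^d$.
There is $q\in\cQ_*$ such that almost surely all $\bA$-components of $\sigma\triangle g_q$ are finite.
\end{lemma}

\begin{proof}
Let $\omega=\sk(\sigma)$.
By Theorem~\ref{thm:rare}, \eqref{eq:tau} and the Borel--Cantelli lemma, almost surely each block lies in the hull of only finitely many finite connected sets of bad blocks.
So the components of bad blocks are finite, and each lies in a maximal hull.
The maximal hulls are at mutual distance greater than $1$.
The blocks outside them are good.
They form a connected set, since by Lemma~\ref{lem:timar}(ii) a path can be diverted around each hull.
They therefore share a label $q$, which is deterministic by ergodicity.
Each $\bA$-component of $\omega\triangle g_q$ lies in one hull and is finite.

Now $\sigma\triangle g_q\subseteq(\omega\triangle g_q)\cup\bigcup_iA_i$, where the $A_i$ are the plate sets of the small defects.
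No link joins two different $A_i$, and no link of $\partial\omega=\partial(\omega\triangle g_q)$ touches an $A_i$.
So each $\bA$-component of the union lies in $\omega\triangle g_q$ or in a single $A_i$, and it is finite.
\end{proof}

\begin{lemma}\label{lem:disagree}
Let $\P,\P'$ be as in Lemma~\ref{lem:label}, with the same $q$, and let $\sigma,\sigma'$ be independent samples from them.
Then both measures satisfy~\eqref{eq:crude}.
For $s\in\F$ and $r\ge0$, the probability that a $\ddag$-path in $\sigma\triangle\sigma'$ joins $s$ to a plate at distance at least $r$ is at most $\frac12e^{-cJ(1+r)}$.
\end{lemma}

\begin{proof}
The rims of the $\bA$-components of $\sigma\triangle g_q$ are disjoint subsets of $\partial\sigma$.
By Lemma~\ref{lem:timar}(i), at most $C^n$ possible rims with $n$ links surround a given plate.
Theorem~\ref{thm:rare} bounds the probability in~\eqref{eq:crude} by $\sum_{n\ge4}(Ce^{-J/5})^n\le e^{-J/2}$.

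A disagreement path lies in $(\sigma\triangle g_q)\cup(\sigma'\triangle g_q)$.
After erasing loops, it yields distinct components $D_1,\dots,D_l$, each of one of these two sets, such that $s\in D_1$, $\dist(D_i,D_{i+1})\le k$, and $D_l$ contains the end of the path.
Let $n_i\ge4$ be the size of the rim of $D_i$, and put $n:=\sum_in_i$.
Then $r\le\sum_ik(n_i+1)\le2kn$.

The first rim lies within distance $Cn_1$ of $s$, and rim $i+1$ lies within distance $C(n_i+n_{i+1})$ of any link of rim $i$.
So for given $n$ there are at most $C^n$ choices of the rims and of the sample to which each belongs.
By Theorem~\ref{thm:rare} and independence, each choice has probability at most $e^{-Jn/5}$.
Summing over $n\ge\max\{4,r/2k\}$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phases}]
Periodic Gibbs measures exist, as limits of measures on tori.
Each is a mixture of Gibbs measures that are ergodic under a full-rank sublattice of $L\Z^d$~\cite[Theorem~14.17]{G}.
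Let $\widetilde\cQ(h)$ be the set of labels that Lemma~\ref{lem:label} assigns to such measures.
By Lemma~\ref{lem:disagree} and Theorem~\ref{thm:vdB}, each of these labels has exactly one measure $\P_q$, which is extremal and satisfies~(c).
This also proves~(e).
The measures are distinct by~\eqref{eq:crude}.
The image of $\P_q$ under a translation or coordinate permutation is periodic and extremal, so it is some $\P_{q'}$, and~\eqref{eq:crude} identifies $q'$.
This gives (a) and~(d).
Finally, these symmetries act transitively on $\cC$.
\end{proof}

\subsection{The condensation point}

\begin{proposition}\label{prop:hc}
There is $h_c$ satisfying~\eqref{eq:hc} such that $\widetilde\cQ(h)=\cQ(h)$ for all $h$.
\end{proposition}

\begin{proof}
Let $S_0:=\{h\mid0\in\widetilde\cQ(h)\}$ and $S_1:=\{h\mid\cC\subseteq\widetilde\cQ(h)\}$.
These sets cover $\R$.
Since $\widetilde\cQ(h)\subseteq\cQ_*$, they contain the dilute and the dense regime, respectively.
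Let $\varrho(\P)$ be the mean fraction of covered sites under a periodic measure $\P$.
By~\eqref{eq:crude}, $\varrho(\P_0)\le1/4$, while $\varrho(\P_q)\ge3/4$ for $q\in\cC$.

Both sets are closed.
Indeed, if $h_j\in S_0$ tends to $h$, a subsequential limit of the measures $\P_0$ is a $k\Z^d$-invariant Gibbs measure at $h$ with $\varrho\le1/4$.
It cannot be a mixture of columnar phases, so $h\in S_0$.
The same argument applies to $S_1$.

Next, let $\P,\P'$ be periodic Gibbs measures at $h,h'$.
Let $N_n$ count the plates anchored in a cube of side $n$, and let $Z_n(h)$ be the partition function of that cube with empty boundary condition and energy $J|\partial\sigma|-h|\sigma|$.
Jensen's inequality and Lemma~\ref{lem:bc} give
\[
(h'-h)\,\E_\P N_n\le\log\E_\P\,e^{(h'-h)N_n}\le\log\bigl(Z_n(h')/Z_n(h)\bigr)+O(n^{d-1}).
\]
Adding the same inequality with the roles exchanged, we get $(h'-h)(\varrho(\P')-\varrho(\P))\ge0$.
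So no point of $S_1$ lies strictly below a point of $S_0$.
It follows that $S_0=(-\infty,h_c]$ and $S_1=[h_c,\infty)$ for some $h_c$.

At $h_c$ all labels compete.
Thus $|h_c|\le\epsilon J$, and $|\psi_q-\psi_0|\le1/L\le e^{-4mkJ}$ for $q\in\cC$.
Per cell, there are $k$ plates that can be removed from $g_q$ and $dk^d$ that can be inserted into $g_0$.
By Lemma~\ref{lem:natural}, \eqref{eq:nonsingle} and~\eqref{eq:high},
\[
\psi_q-\psi_0=kh+ke^{-h-2mJ}-dk^de^{h-2mJ}+O\bigl(e^{-(2m+2)J+K^2|h|}\bigr).
\]
This first gives $h_c=O(e^{-3J})$.
Substituting that bound into the exponentials yields~\eqref{eq:hc}.
\end{proof}

\subsection{Microscopic characterization of the phases}

Only part~(b) of Theorem~\ref{thm:main} remains.
We first show that the skeleton makes a negligible contribution.

\begin{lemma}\label{lem:skeleton-rare}
For $q\in\cQ(h)$ and $t\in\F$, we have $\P_q(t\in\sk(\sigma)\triangle g_q)\le Ce^{-KJ/5}$.
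\end{lemma}

\begin{proof}
On this event $t$ lies in a finite $\bA$-component of $\sk(\sigma)\triangle g_q$, whose rim consists of marks of the skeleton.
By Theorem~\ref{thm:rare}, rims with more than $K$ links contribute at most $\sum_{n>K}(Ce^{-J/5})^n$.
Otherwise, the skeleton has a mark at bounded distance from $t$.
Its component in $M(\sigma)$ is not small, so it lies in a connected set of boundedly many marks with cost greater than $KJ$.
There are boundedly many such sets, and Theorem~\ref{thm:rare} applies to each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $B$ be the set of plates within a large constant distance of $t$.
Suppose that $t\in\sigma\triangle g_q$ and that $\sk(\sigma)=g_q$ on $B$.
Then $t$ belongs to the plate set $A$ of a small defect, and $\sigma=g_q\triangle A$ on $A$ and its $\ddag$-neighbors.
By the DLR equations, the latter event has probability at most $e^{-E_{g_q}(A)}$.
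With Lemma~\ref{lem:skeleton-rare}, this gives
\begin{equation}\label{eq:upper}
\P_q(t\in\sigma\triangle g_q)\le Ce^{-KJ/5}+\sum_Ae^{-E_{g_q}(A)},
\end{equation}
where the sum has boundedly many terms, each with $t\in A$, $|A|\le K^2$ and $g_q\triangle A\in\Omega$.
For $q=0$ we have $h\le h_c\le1$, so the right-hand side is $O(e^{-2mJ})$.

Now let $q\in\cC$ and $t\in g_q$, so that $h\ge h_c>0$.
If $|A^-|>|A^+|$, then either $A=\{t\}$, with energy $h+2mJ$, or the energy is at least $h+(2m+2)J$.
If $|A^-|=|A^+|$, then $A^-$ and $A^+$ cover the same sites.
The lexicographically first such site anchors one plate of each set.
These two plates differ, so the one in $A^+$ is transverse.
By Lemma~\ref{lem:transverse}, the energy is then at least $4mkJ+2J$, unless $A$ is elementary with $|A^+|=k$.
Such an $A$ re-slices a cube formed by $k$ plates of one column, and it has energy $4mkJ$.
Exactly $mk$ of these contain $t$, since there are $k$ cubes and $m$ new normals.
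As $K/5\ge4mk+2$, \eqref{eq:upper} gives the upper bound in~\eqref{eq:density}.

A plate outside $g_q$ overlaps a plate of $g_q$, and it can be present only if that plate is missing.
This proves the claim about such plates, and it shows that $\P_q(\sigma=g_q\text{ on }B)=1-O(e^{-2mJ})$.
For $A=\{t\}$ and for each of the $mk$ re-sliced cubes, the DLR equations give
\[
\P_q(\sigma=g_q\triangle A\text{ on }B)=e^{-E_{g_q}(A)}\,\P_q(\sigma=g_q\text{ on }B).
\]
These events are disjoint, and each implies $t\notin\sigma$.
Adding their probabilities gives the lower bound in~\eqref{eq:density}.
\end{proof}

Together with Propositions~\ref{prop:phases} and~\ref{prop:hc}, this proves Theorem~\ref{thm:main}.

\end{document}
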